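# A Non Dentable Space With Separable Dual Which Is Complemented in Its Bidual

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Banach space $X$ with a shrinking basis which fails RNP and is complemented in $X^{**}$, the complement being isomorphic to $M[0,1]$. Every operator from $L^1$ into an Asplund space factors through a space with separable dual which is complemented in its bidual.

&nbsp;

Separable dual spaces have the Radon-Nikodym Property (RNP). Separable complemented subspaces of dual spaces need not have it, as $L^1(0,1)$ shows. These are exactly the separable spaces which are complemented in their biduals, and one would like to know how much of $L^1$ such a space must contain if it fails RNP. It need not contain $L^1$ itself, by a lattice example of Talagrand [T], but that example contains $\ell^1$.

Several results suggest that $\ell^1$ cannot be avoided. Godefroy and Kalton [G-K] proved that a separable space without $\ell^1$ which is the range of a norm one projection on its bidual is a dual space, and so has RNP. An $L$-summand in its bidual is weakly sequentially complete, hence it is reflexive or contains $\ell^1$ ([H-W-W], Chapter IV). For projections of arbitrary norm, Saab [Sa] obtained RNP when the projection is weak\*-to-weak of the first Baire class. Argyros and Deliyanni [A-D] obtained RNP for every separable $X$ with $X^{**}/X$ isomorphic to $\ell^1(\Gamma)$, in which case a projection always exists. In the same paper, answering a question of Rosenthal, they showed that one feature of $L^1$ is compatible with a separable dual: their space fails RNP, and on its subsets RNP is equivalent to the point of continuity property (PCP).

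We show here that the position of $L^1$ in its bidual is also compatible with a separable dual. We construct a space $X$ with a shrinking basis which fails RNP and satisfies
$$X^{**}=X\oplus Y,\qquad Y\text{ isomorphic to }M[0,1].$$
For every $\varepsilon>0$ it can be renormed so that
$$\|x\|+\|y\|\le(1+\varepsilon)\|x+y\|\qquad(x\in X,\ y\in Y).$$
Thus for projections of norm at most $1+\varepsilon$ the theorem of Godefroy and Kalton fails, and even RNP is lost. Also, $\ell^1(\Gamma)$ cannot be replaced by an $L^1$-space in the theorem of Argyros and Deliyanni. To our knowledge, no separable non RNP space without $\ell^1$ was previously known to be complemented in its bidual.

The construction accounts for every failure of RNP in Asplund spaces. An operator on $L^1$ factors through a space with separable dual which is complemented in its bidual if and only if its adjoint has separable range. Finally we show that $M[0,1]$ is the smallest complement that a separable non RNP space can have in its bidual. We do not decide the problem behind [A-D], the equivalence of RNP and the Krein-Milman Property (KMP). Our example fails both.

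The norm we use is a variation norm in the tradition of James [J], Lindenstrauss [L], Bellenot [Be] and Bellenot, Haydon and Odell [B-H-O]. Proposition 1.3 is a relative of the main theorem of [L]. The difference is that we take the variation of martingales only. This makes $X^*$ a module over the step functions, and it forces the measures which belong to $X$ to form a band.

&nbsp;

We first fix the terminology and the data of the construction.

All spaces are real. A closed convex bounded set is *$\delta$-non dentable* if all of its slices have diameter greater than $\delta$. A closed convex set fails RNP when it contains such a set for some $\delta>0$. It fails PCP when it has a nonempty bounded subset whose nonempty relatively weakly open subsets have diameters bounded away from zero. We write $d(z,X)$ for the distance from $z\in X^{**}$ to $X$, and $\tilde D$ for the weak\* closure in $X^{**}$ of a set $D\subset X$.

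Let $K$ be an infinite, compact, metrizable, zero-dimensional space and let $\lambda$ be a probability measure on $K$ with full support. Let $\mathcal A_1\subset\mathcal A_2\subset\cdots$ be algebras of clopen sets such that $\mathcal A_n$ has $n$ atoms and every clopen set belongs to some $\mathcal A_n$. We denote by $E_n$ the conditional expectation with respect to $\mathcal A_n$, and we set $E_0=0$. These operators are contractions on $C(K)$, and $E_nf\to f$ uniformly for every $f\in C(K)$.

A *step function* is a function in the range of some $E_n$. It *lives on* $(a,b]$ if $f=(E_b-E_a)f$. We let $h_n$ be a function of supremum norm one which spans the range of $E_n-E_{n-1}$.

We set $M=C(K)^*$. A *band* is a closed subspace $N$ of $M$ such that $\mu\in N$ and $\nu\ll\mu$ imply $\nu\in N$. If $N$ is a band, the measures singular to every member of $N$ form a band $L$, and $M=N\oplus_1L$. Every band is isometric to an $L^1$-space.

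The last ingredient is a reflexive space $U$ with a normalized 1-unconditional basis $(u_n)_{n\ge0}$. For the main example one may take $U=\ell^2$ throughout.

## 1.a The space $A$ and its predual $X$

For $f\in C(K)$ we define
$$\|f\|_A=\sup\Big\{\Big\|\sum_{i=0}^{k-1}\|(E_{n_{i+1}}-E_{n_i})f\|_\infty\,u_{n_i}\Big\|_U:\ 0\le n_0<n_1<\dots<n_k\Big\},$$
and $A=\{f\in C(K):\|f\|_A<\infty\}$. The step functions belong to $A$. Taking $n_0=0$ and $n_1$ large, we see that $\|f\|_\infty\le\|f\|_A$. Cutting a partition at $n$, we see that $\|E_nf\|_A\le\|f\|_A$. The norm is lower semicontinuous for uniform convergence, so $A$ is complete.

**1.1 Proposition.** *The sequence $(h_n)$ is a monotone, boundedly complete basis of $A$.*

*Proof.* Let $f_n=\sum_{i\le n}c_ih_i$, with $f_0=0$, and suppose that $\sup_n\|f_n\|_A\le1$. Set
$$v(a)=\sup\Big\{\Big\|\sum_{i<k}\|f_{n_{i+1}}-f_{n_i}\|_\infty u_{n_i}\Big\|_U:\ a\le n_0<\dots<n_k\Big\}.$$
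The sequence $v(a)$ is nonincreasing. Suppose that $v(a)>\delta>0$ for all $a$. Then we can choose successive partitions, each of which gives a vector of $U$ of norm greater than $\delta$. These vectors form a block sequence. By joining finitely many of the partitions and using unconditionality, we see that its partial sums have norm at most one. This is impossible, since $(u_n)$ is boundedly complete. Hence $v(a)\to0$.

Let $a<b$ and consider the increments of $f_b-f_a$ along a partition. The intervals with $n_i\ge a$ together contribute at most $v(a)$. Among the others, only one with $n_i<a<n_{i+1}$ can give a nonzero increment, and this increment has supremum norm at most $v(a)$. So $\|f_b-f_a\|_A\le2v(a)$, and $(f_n)$ converges in $A$.

Applied to $f_n=E_nf$, this shows that $E_nf\to f$ in $A$ for every $f\in A$. Both assertions follow. ∎

We define $X$ to be the closed span in $A^*$ of the functionals biorthogonal to $(h_n)$. By Proposition 1.1 these functionals form a shrinking basis of $X$, and
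$$X^*=A,\qquad X^{**}=A^*$$
isometrically. In particular $X^*$ is separable.

Let $j:M\to X^{**}$ be the adjoint of the inclusion $A\subset C(K)$. It is one to one, weak\* continuous and of norm at most one. We write $P_n$ for the adjoint of $E_n$, both on $M$ and on $X^{**}$, so that $P_nj=jP_n$. The range of $P_n$ in $X^{**}$ consists of the vectors $j(g\lambda)$ with $g$ measurable for $\mathcal A_n$. Therefore $j$ maps $L^1(\lambda)$ onto a dense subspace of $X$.

The next lemma says that after averaging successive functions only their supremum norm matters.

**1.2 Lemma.** *Let $a_1<b_1<a_2<b_2<\cdots$, and let $f_l$ live on $(a_l,b_l]$. Suppose that $\|f_l\|_\infty\le\alpha$ and $\|f_l\|_A\le\beta$ for all $l$. Then for every $\eta>0$ there is a finite convex combination $f$ of the $f_l$ with*
$$\|f\|_A\le4\alpha+\eta .$$

*Proof.* Let $R_l$ be the basis projection of $U$ onto the span of $\{u_n:a_l\le n<b_l\}$. The functions $\varphi_l(u^*)=\|R_l^*u^*\|$ are continuous and uniformly bounded on the weak\* compact ball of $U^*$. They tend to zero pointwise, because $(u_n)$ is shrinking. So they form a weakly null sequence in the space of continuous functions on that ball. By Mazur's theorem there are finitely many convex coefficients $c_l$ with $\beta\sum c_l\varphi_l\le\eta$. Consequently
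$$\Big\|\sum c_lv_l\Big\|_U\le\eta\quad\text{whenever } v_l\in R_lU,\ \|v_l\|_U\le\beta. \tag{1}$$

Set $f=\sum c_lf_l$ and fix $n_0<\dots<n_k$. For each $l$ consider the vector
$$\sum_{i<k}\|(E_{n_{i+1}}-E_{n_i})f_l\|_\infty u_{n_i}.$$
The intervals $(n_i,n_{i+1}]$ disjoint from $(a_l,b_l]$ contribute nothing. Those contained in $(a_l,b_l]$ contribute a vector $v_l\in R_lU$ of norm at most $\beta$. At most two intervals remain, and they contribute a vector $w_l$ of norm at most $4\alpha$.

The corresponding vector for $f$ is dominated coordinatewise by $\sum c_l(v_l+w_l)$. By (1), its norm is at most $\eta+4\alpha$. ∎

## 1.b The space $X^{**}$

We first show that every element of $X^{**}$ is a measure modulo $X$.

**1.3 Proposition.** *For every $z\in X^{**}$ there is $\mu\in M$ such that $z-j\mu\in X$ and $\|\mu\|\le20\,d(z,X)$.*

*Proof.* We may assume that $d=d(z,X)>0$.

**Claim.** There is an integer $a$ such that every step function $f$ with $E_af=0$ satisfies
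$$z(f)\le5d\,\|f\|_\infty+\frac d4\|f\|_A .$$

*Proof of the Claim.* Suppose not. After normalizing, we obtain functions $f_l$ which live on successive intervals and satisfy
$$z(f_l)=1,\qquad\|f_l\|_\infty\le\frac1{5d},\qquad\|f_l\|_A\le\frac4d .$$
Choose $m$ and $x\in P_mX$ with $\|z-x\|<\frac{10}9d$. Discarding finitely many terms, we may assume that $E_mf_l=0$ for all $l$. Lemma 1.2 gives a convex combination $f$ of the $f_l$ with $\|f\|_A\le\frac9{10d}$. Since $x(f)=0$, we get
$$1=(z-x)(f)<\frac{10d}9\cdot\frac9{10d}=1 ,$$
a contradiction. This proves the Claim.

We apply the Claim to $f-E_af$ and use the density of the step functions in $A$. This gives
$$(z-P_az)(f)\le10d\,\|f\|_\infty+\frac d2\|f\|_A\qquad(f\in A).$$
The right side is the support function of the weak\* compact convex set $10d\,j(B_M)+\frac d2B_{X^{**}}$. So $z-P_az$ belongs to this set. As $P_az\in X$, we have found $\mu_1\in M$ with
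$$\|\mu_1\|\le10d,\qquad d(z-j\mu_1,X)\le\frac d2 .$$
We repeat the argument with $z-j\mu_1$ in place of $z$, and so on. We obtain measures with $\|\mu_n\|\le10d\,2^{1-n}$ and $d\big(z-j(\mu_1+\dots+\mu_n),X\big)\le2^{-n}d$. Their sum is the required measure. ∎

We now set
$$N=\{\mu\in M: j\mu\in X\},\qquad L=\{\mu\in M:\mu\perp\nu\text{ for all }\nu\in N\}.$$

**1.4 Proposition.** *The space $N$ is a band, $j$ is an isomorphism on $L$, and*
$$X^{**}=X\oplus j(L).$$

*Proof.* Clearly $N$ is a closed subspace. Let $g$ be $\mathcal A_m$-measurable, let $f\in A$, and put $f'=f-E_mf$. Then
$$E_n(gf')=gE_nf'\quad\text{for all }n .$$
Indeed, for $n\ge m$ the function $g$ is $\mathcal A_n$-measurable, and for $n<m$ both sides vanish. It follows that $\|gf'\|_A\le\|g\|_\infty\|f'\|_A$. The map $f\mapsto gE_mf$ is a bounded operator of finite rank. Hence multiplication by $g$ is a bounded operator $S_g$ on $A$.

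Its adjoint satisfies $S_g^*j\mu=j(g\mu)$. So $S_g^*$ maps $j(L^1(\lambda))$ into itself, and therefore it maps $X$ into $X$. Thus $g\mu\in N$ whenever $\mu\in N$. The measures $g\mu$, with $g$ a step function, are norm dense among the measures absolutely continuous with respect to $\mu$. Hence $N$ is a band and $M=N\oplus_1L$.

Proposition 1.3 now gives $X^{**}=X+j(L)$. Let $\mu\in L$. By the same proposition there is $\nu\in M$ with $\mu-\nu\in N$ and $\|\nu\|\le20\,d(j\mu,X)$. Then $\mu$ is the $L$-component of $\nu$, so
$$\frac1{20}\|\mu\|\le d(j\mu,X)\le\|j\mu\|\le\|\mu\|\qquad(\mu\in L).$$
This shows that $j$ is an isomorphism on $L$ and that the sum is a topological direct sum. ∎

We denote by $\pi$ the projection of $X^{**}$ onto $X$ with kernel $j(L)$.

**1.5 Proposition.** *For every $\varepsilon>0$ there is an equivalent norm $|||\cdot|||$ on $X$ whose bidual norm satisfies*
$$|||\pi z|||+|||z-\pi z|||\le(1+\varepsilon)|||z|||\qquad(z\in X^{**}).$$

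*Proof.* Let $b\in B_{X^{**}}$, and write $b=x+j\mu$ with $x\in X$ and $\|\mu\|\le20$. For every $n$,
$$b=\big(P_nb+(x-P_nx)\big)+j(\mu-P_n\mu).$$
Since $\|P_nb\|\le1$ and $P_nx\to x$, it follows that
$$B_{X^{**}}\subset(1+\eta)B_X+40\,j(B_M)\qquad\text{for every }\eta>0. \tag{2}$$

Put $\gamma=\varepsilon/40$ and give $A$ the equivalent norm $\max\{\|f\|_\infty,\gamma\|f\|_A\}$. This norm is weak\* lower semicontinuous, since $\|f\|_\infty=\sup_n\|E_nf\|_\infty$. So it is dual to an equivalent norm $|||\cdot|||$ on $X$. The unit ball of the bidual norm is
$$\operatorname{co}\big(j(B_M)\cup\gamma B_{X^{**}}\big).$$
No closure is needed, because both sets are convex and weak\* compact.

Let $z$ belong to this ball. By (2), there is $0\le\theta\le1$ such that
$$z=(1-\theta)\gamma x+j\nu,\qquad x\in(1+\eta)B_X,\quad\|\nu\|\le\theta+\varepsilon .$$
Decompose $\nu=\nu_N+\nu_L$. Then $\pi z=(1-\theta)\gamma x+j\nu_N$ and $z-\pi z=j\nu_L$. Hence
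$$|||\pi z|||+|||z-\pi z|||\le(1-\theta)(1+\eta)+\|\nu_N\|+\|\nu_L\|\le1+\eta+\varepsilon .$$
As $\eta$ is arbitrary, the proof is complete. ∎

## 1.c Non dentable sets

We come to the main result.

**1.6 Theorem.** *There is a Banach space $X$ with a shrinking basis which fails RNP and KMP and is complemented in $X^{**}$, with a complement isomorphic to a band of measures. For every $\varepsilon>0$ it has an equivalent norm for which the projection satisfies the inequality of Proposition 1.5.*

*Proof.* Take $K=\{0,1\}^{\mathbb N}$ with its Haar measure $\lambda$, and take $U=\ell^2$. For a finite sequence $t$ of zeros and ones, let $V_t$ be the set of points of $K$ which extend $t$. Obtain the algebras $\mathcal A_n$ by splitting the sets $V_t$ into $V_{t0}$ and $V_{t1}$ one at a time, in order of increasing length $|t|$. In view of Propositions 1.1, 1.4 and 1.5, it remains to show that $X$ fails RNP and KMP.

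The function $h_t=1_{V_{t0}}-1_{V_{t1}}$ lives on an interval of the form $(n-1,n]$, so $\|h_t\|_A=1$. The vectors $x_t=j(2^{|t|}1_{V_t}\lambda)$ belong to $B_X$, and
$$x_t=\tfrac12(x_{t0}+x_{t1}),\qquad(x_{t0}-x_t)(h_t)=1,\qquad(x_{t1}-x_t)(h_t)=-1 .$$
Thus $(x_t)$ is a bounded $1$-tree. Every slice of its closed convex hull contains some $x_t$ together with one of its two successors. So $X$ fails RNP.

Let $\mathcal P$ be the set of probability measures on $K$, and let
$$W=X\cap j(\mathcal P)=j(\mathcal P\cap N).$$
This set is nonempty, convex and bounded. It is closed because $j(\mathcal P)$ is weak\* compact. For $x\in X$ we have $x(h_t)\to0$ as $|t|\to\infty$, whereas $|h_t(\omega)|=1$ whenever $\omega\in V_t$. So $N$ contains no Dirac measure.

Given $\mu\in\mathcal P\cap N$, we can therefore choose a clopen set $V$ with $0<\mu(V)<1$. The normalized restrictions of $\mu$ to $V$ and to its complement belong to the band $N$. Since $j$ is one to one, $j\mu$ is not an extreme point of $W$. Hence $X$ fails KMP. ∎

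**1.7 Remark.** The space $X$ does not embed into a separable dual. By the theorem of Godefroy and Kalton quoted in the introduction, no equivalent norm makes it the range of a norm one projection on $X^{**}$. So $\varepsilon$ cannot be taken to be zero in Theorem 1.6.

By varying $K$ and $U$ we reach all operators from $L^1$ into Asplund spaces. We use the following form of the Davis-Figiel-Johnson-Pełczyński theorem [D]. Let $V$ be an absolutely convex weakly compact subset of $c_0$, and let $\|\cdot\|_n$ be the gauge of $2^nV+2^{-n}B_{c_0}$. Then the space of all $u\in c_0$ with $(\sum_{n\ge1}\|u\|_n^2)^{1/2}<\infty$ is reflexive, its unit ball contains $V$, and its inclusion into $c_0$ is bounded.

**1.8 Theorem.** *For a bounded operator $T:L^1(0,1)\to F$ the following are equivalent.*

*(i) $T^*(F^*)$ is norm separable.*

*(ii) $T$ factors through a space $X$ with a shrinking basis such that $X^{**}$ is the direct sum of $X$ and a subspace isomorphic to an $L^1$-space.*

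*In particular, (ii) holds whenever $F$ is an Asplund space.*

*Proof.* It is clear that (ii) implies (i). If $F$ is Asplund, the closure of the range of $T$ has separable dual, so (i) holds.

Assume (i). Choose a countable subalgebra $\mathcal B$ of the measure algebra of $(0,1)$ which contains the dyadic intervals, and such that $T^*(F^*)$ lies in the $L^\infty$-closure of the $\mathcal B$-simple functions. Let $K$ be the Stone space of $\mathcal B$, let $\lambda$ be the induced measure, and choose algebras $\mathcal A_n$ as before. We identify $L^1(0,1)$ with $L^1(\lambda)$. Then
$$H=T^*(B_{F^*})$$
is a weak\* compact metrizable subset of $L^\infty(\lambda)$, and it is contained in $C(K)$.

Let $(e_n)_{n\ge0}$ be the usual basis of $c_0$. For $f\in H$ and a finite set $I=\{n_0<\dots<n_k\}$ of nonnegative integers, put
$$s(f,I)=\sum_{i<k}\|(E_{n_{i+1}}-E_{n_i})f\|_\infty\,e_{n_i}.$$

**Claim.** The set $\Sigma$ of all the vectors $s(f,I)$ is relatively weakly compact in $c_0$.

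*Proof of the Claim.* The set is bounded. So it suffices to show that a coordinatewise limit $s$ of a sequence $s(f_m,I_m)$ belongs to $c_0$. Passing to a subsequence, we may assume that $f_m\to f\in H$ in the weak\* topology, and that the indicator functions of the $I_m$ converge pointwise to that of a set $I$. Then $s$ vanishes outside $I$, and we are done if $I$ is finite.

Let $I=\{n_0<n_1<\cdots\}$ be infinite. For fixed $i$ and large $m$, the integers $n_i$ and $n_{i+1}$ are consecutive elements of $I_m$. Each $E_n$ is weak\*-to-norm continuous on $L^\infty(\lambda)$, so
$$s(n_i)=\|(E_{n_{i+1}}-E_{n_i})f\|_\infty .$$
This tends to zero because $f\in C(K)$. The Claim is proved.

The set $\Sigma\cup\{e_n:n\ge0\}$ is also relatively weakly compact. So is the set of all sequences dominated in absolute value by one of its elements, since coordinatewise limits of such sequences again lie in $c_0$. Let $V$ be the closed convex hull of this last set. It is absolutely convex, and it is weakly compact by Krein's theorem. Let $U$ be the reflexive space associated with $V$ as above.

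The set $V$ is invariant under coordinatewise multiplication by sequences bounded by one, so these multiplications are contractions on $U$. For $u\in U$ the truncations of $u$ are bounded and converge coordinatewise. By reflexivity they converge weakly to $u$. Hence $(e_n)$ spans a dense subspace and is a 1-unconditional basis of $U$. The norms $\|e_n\|_U$ are bounded below, since the inclusion into $c_0$ is bounded.

Put $u_n=e_n/\|e_n\|_U$, and construct $A$ and $X$ from these data. Since $\Sigma\subset B_U$, there is a constant $C$ with $\|f\|_A\le C$ for all $f\in H$. So for $g\in L^1(\lambda)$,
$$\|Tg\|=\sup_{f\in H}\int fg\,d\lambda\le C\,\|j(g\lambda)\|_X .$$
As $j(L^1(\lambda))$ is dense in $X$, there is a bounded operator $S:X\to F$ with $Tg=Sj(g\lambda)$. Propositions 1.1 and 1.4 now give (ii). ∎

In particular, every bounded $\delta$-tree in an Asplund space is the image under an operator of a bounded tree in a space with separable dual which is complemented in its bidual.

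The spaces constructed above also have the property asked for by Rosenthal. The next proposition is an abstract form of the argument in [A-D, Proposition 1.3]. Its first step is a version of the lemma from [R] used there.

**1.9 Proposition.** *Let $Z$ be separable, and suppose that $Z^{**}/Z$ embeds into the space of measures on a compact metric space. Then there is $c>0$ such that, in every $\delta$-non dentable set $D\subset Z$, all convex combinations of slices have diameter at least $c\delta/8$. Consequently RNP and PCP are equivalent on the closed convex bounded subsets of $Z$.*

*Proof.* Let $Q$ be an operator from $Z^{**}$ into the space of measures with
$$c\,d(z,Z)\le\|Qz\|\le d(z,Z).$$

We first show that every weak\* open slice $\tilde S$ of $\tilde D$ contains an uncountable family with $d(z-z',Z)>\delta/4$ for distinct members. Otherwise a maximal such family is countable. Since $Z$ is separable, $\tilde S$ is then covered by countably many closed balls of radius $\delta/3$, and these are weak\* closed.

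By two theorems of Choquet, the extreme points of $\tilde D$ form a Baire space, and each extreme point has a neighbourhood base of slices. So one of the balls, say $B$, contains all the extreme points of $\tilde D$ lying in some weak\* open slice $S'$. The Krein-Milman theorem gives
$$\tilde D=\operatorname{co}\big((\tilde D\cap B)\cup(\tilde D\setminus S')\big).$$
A thin enough slice parallel to $S'$ therefore lies within $\delta/10$ of $B$. Its diameter is less than $\delta$, a contradiction.

Now let $S_1,\dots,S_n$ be open slices of $D$, and let $\tilde S_i$ be the corresponding weak\* open slices of $\tilde D$. We choose inductively $z_i,z_i'\in\tilde S_i$ such that $\nu_i=Q(z_i-z_i')$ has the following two properties:

- its norm is greater than $c\delta/4$;
- its absolutely continuous part with respect to $\rho_i=|\nu_1|+\dots+|\nu_{i-1}|$ has norm less than $c\delta/16$.

This is possible because the family found above is uncountable and $L^1(\rho_i)$ is separable. The singular parts of the $\nu_i$ are mutually singular and have norms greater than $3c\delta/16$. Hence, for convex coefficients $t_i$,
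$$\Big\|\sum t_iz_i-\sum t_iz_i'\Big\|\ge\Big\|\sum t_i\nu_i\Big\|\ge\frac{3c\delta}{16}-\frac{c\delta}{16}=\frac{c\delta}8 .$$
Since $S_i$ is weak\* dense in $\tilde S_i$, the set $\sum t_iS_i$ has diameter at least $c\delta/8$.

By Bourgain's lemma [B], every nonempty relatively weakly open subset of $D$ contains a convex combination of slices. So $D$ fails PCP. The implication from RNP to PCP always holds. ∎

We end by showing that the complement in Theorem 1.6 is as small as possible. The result extends [A-D, Theorem 1.6] and follows the outline of its proof.

**1.10 Theorem.** *Let $Z$ be a separable space which fails RNP. Suppose that $Z$ is complemented in $Z^{**}$, or that $Z^{**}/Z$ embeds into $M[0,1]$. Then $Z^{**}/Z$ contains an isomorphic copy of $(\sum_{\gamma<2^\omega}\oplus L^1)_1$, and hence of $M[0,1]$.*

*Proof.* We first show that $Z^*$ contains $\ell^1$. Suppose that it does not.

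Then every operator from $L^1$ into $Z^{**}$ has a Pettis density ([M], [Ja]). In the first case, composing with the projection gives a $Z$-valued Pettis density for every operator from $L^1$ into $Z$. As $Z$ is separable, this density is strongly measurable and essentially bounded. So $Z$ has RNP, a contradiction.

Also, when $Z^*$ does not contain $\ell^1$, every nonempty closed convex bounded subset of $Z$ has convex combinations of slices of arbitrarily small diameter ([B], [G-G-M-S]). In the second case this contradicts Proposition 1.9.

So $Z^*$ contains $\ell^1$. By the theorem of Pełczyński and Hagler ([P], [H]), $Z^{**}$ contains a copy of $M[0,1]$, and therefore a copy $G$ of $(\sum_{\gamma<2^\omega}\oplus L^1)_1$.

We claim that, after countably many summands are removed from $G$, the quotient map onto $Z^{**}/Z$ is an isomorphism on what remains. Otherwise, for any $\eta>0$, transfinite induction gives uncountably many disjointly supported unit vectors of $G$ within distance $\eta$ of $Z$. Here we use that each vector of $G$ has countable support. The mutual distances of these vectors are bounded below independently of $\eta$. For small $\eta$ this contradicts the separability of $Z$. ∎

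**1.11 Remark.** For the space of Theorem 1.6 the band $L$ is isometric to $M[0,1]$. Indeed, $L$ is isometric to $\ell^1(I)\oplus_1(\sum_{J}\oplus L^1)_1$ with $|I|,|J|\le2^\omega$, and $M[0,1]$ has this form with $|I|=|J|=2^\omega$. The band $N$ contains no Dirac measure, so $L$ contains all of them and $|I|=2^\omega$.

By Theorem 1.10, $L$ contains a copy of $(\sum_{\gamma<2^\omega}\oplus L^1)_1$. As $L^1$ does not embed into $\ell^1(I)$, each summand of this copy contains unit vectors arbitrarily close to $(\sum_J\oplus L^1)_1$. The latter space therefore has density $2^\omega$, which gives $|J|=2^\omega$. Thus $X^{**}=X\oplus Y$ with $Y$ isomorphic to $M[0,1]$.
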